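\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\scprd}[1]{\left\langle #1 \right\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}

\title{The optimal run time of adiabatic ground-state preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small\noindent
We determine the time needed to carry the ground state of a Hamiltonian $H_0$ into that of $H_1$ by Schr\"odinger evolution along the segment joining them. If $H_0$, $H_1$ have norm at most $1$ and the spectral gap along the segment is at least $g$, then the best monotone schedule takes, in the worst case, a time of exact order $g^{-3/2}\log(1/g)$. The upper bound follows from an adiabatic theorem for analytic families of operators defined by sesquilinear forms. For an arbitrary gap function $\gamma$ it gives the run time $O(S\log(2S))$, where $S = (\int \gamma^{-3})^{1/2}$. We also show that no black-box protocol, adiabatic or not, can in general improve on $S$.
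\end{abstract}

{\small\noindent \emph{Subject classification (2020) and key words:} 81Q15, 81P68, 34E15, 47A07, 68Q12
\\
Adiabatic theorems of higher order, optimal schedules, spectral gap, sesquilinear forms, quantum adiabatic algorithm, lower bounds}

\section{Introduction}

The quantum adiabatic algorithm~\cite{FGGS} prepares the ground state of a Hamiltonian $H_1$ from that of a simpler Hamiltonian $H_0$. One joins the two by a path of self-adjoint operators $H(s)$, $s \in I := [0,1]$, usually by the segment
\begin{align} \label{eq:segment}
H(s) = (1-s)H_0 + sH_1, \qquad \norm{H_0}, \norm{H_1} \le 1,
\end{align}
and lets the system evolve according to
\begin{align} \label{eq:schroedinger}
i\psi'(t) = H(u(t))\psi(t) \qquad (t \in [0,T]).
\end{align}
Here $T$ is the \emph{run time} and $u$ is a \emph{schedule}, that is, a nondecreasing $C^2$ function with $u(0)=0$ and $u(T)=1$. Let $E(s)$ be the lowest spectral value of $H(s)$, let $P(s)$ be its spectral projection, and let
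\begin{align} \label{eq:gamma}
\gamma(s) := \min\big\{1, \dist\big(E(s), \sigma(H(s))\setminus\{E(s)\}\big)\big\}
\end{align}
be the spectral gap, cut off at $1$. With $U$ the evolution for~\eqref{eq:schroedinger}, the error of the schedule is
\begin{align*}
\err(u) := \norm{(1-P(1))U(T)P(0)}.
\end{align*}

The basic quantitative question about this algorithm is how the run time depends on the gap once the schedule is chosen well. To make it precise, let $T_*(g,\delta)$ be the infimum of all $T$ with the following property: every segment~\eqref{eq:segment} of Hermitian matrices, of any size, with simple ground states and $\min\gamma \ge g$ admits a schedule of run time at most $T$ and error at most $\delta$. The problem is to find the order of $T_*(g,\delta)$ as $g \searrow 0$.
\smallskip

We recall what is known, keeping $\delta$ fixed. The theorem of Jansen, Ruskai and Seiler~\cite{JRS} shows that the linear schedule succeeds in time $O(S^2)$, where
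\begin{align} \label{eq:S}
S := \Big(\int_0^1 \gamma(s)^{-3}\,ds\Big)^{1/2} \in [1,g^{-3/2}].
\end{align}
Expansions of higher order bring the worst case down to $g^{-2}$ times a power of $\log(1/g)$ (Elgart and Hagedorn~\cite{EH}) and to $g^{-2}\log(1/g)$ (Cunningham~\cite{Cun}). Schedules that slow down where the gap is small were introduced in~\cite{RC}, \cite{DMV}. They suggest the run time $\int\gamma^{-2}$, which is $g^{-1}$ for Grover's search but again $g^{-2}$ in the worst case. Run times of order $g^{-1}$ have since been proved for paths whose gap is small only on a small set~\cite{GA}, \cite{CR}; see also~\cite{HC}. If one leaves the framework~\eqref{eq:schroedinger} and uses phase estimation and fixed-point search on a quantum computer, the cost $g^{-3/2}$ can be reached up to logarithms~\cite{BKS}, \cite{CXS}. In the other direction, the search problem gives $T_* \ge c\,g^{-1}$~\cite{FG}, \cite{RC}. Boixo and Somma~\cite{BS} obtain larger lower bounds for long paths that are not segments. To our knowledge, then, the exponent of $T_*$ was only known to lie between $1$ and $2$.
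\smallskip

Here we solve the problem. We show that there are absolute constants $c, C, g_0 > 0$ with
\begin{align} \label{eq:main}
c\, g^{-3/2}\log\frac{1}{g\delta} \le T_*(g,\delta) \le C\, g^{-3/2}\log\frac{1}{g\delta}
\end{align}
whenever $g \le g_0$ and $\exp(-g^{-1/2}) \le \delta \le 1/2$. More generally, every analytic path can be traversed with fixed error in time $O(S\log(2S))$, whatever the shape of its gap function (Theorem~\ref{thm:upper}). Up to the logarithm this is the square root of the bound of~\cite{JRS}. The order $S$ cannot be improved in general, even with auxiliary systems and arbitrarily strong additional controls (Theorem~\ref{thm:blackbox}), and for schedules the logarithm cannot be removed (Theorem~\ref{thm:log}).
\smallskip

The upper bound rests on an idea from Schmid's work~\cite{Schmid} on operators with time-dependent domains. He observed that the iterative scheme of Joye and Pfister~\cite{JP} needs regularity only of the resolvent, and that this regularity can be obtained from sesquilinear forms. We find that this matters even for matrices. Operator bounds continue the resolvent near $E(s)$ to a complex disc around $s$ with radius of order $\gamma(s)$. Form bounds relative to $H(s)-E(s)+\gamma(s)$ continue it to a disc that is typically much larger. Its radius is governed by the curvature of $E$, and the total curvature is bounded. This last fact was used by Chiang, Xu and Somma~\cite{CXS} to estimate the length of the path of ground states.
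\smallskip

Section~\ref{sect:prelim} fixes the setting. The adiabatic theorem is proved in Section~\ref{sect:upper} and the lower bounds in Section~\ref{sect:lower}. Throughout, $X$ is a complex Hilbert space. The letters $c$, $C$ denote positive constants that may change from line to line. In Section~\ref{sect:upper} they depend only on the number $M$ from Condition~\ref{cond:forms}, and in Section~\ref{sect:lower} they are absolute.

\section{Some preliminaries} \label{sect:prelim}

\subsection{Analytic families of sesquilinear forms}

Our adiabatic theorem holds under the following condition. It allows $P(s)$ to have any rank and the domain of $H(s)$ to depend on $s$.

\begin{cond} \label{cond:forms}
$X^+$ is a Hilbert space with norm $\norm{\,.\,}_+$, densely and continuously embedded in $X$, and $M \ge 1$. For $|z|<4$, $a(z)$ is a sesquilinear form on $X^+$ such that $z \mapsto a(z)(x,y)$ is holomorphic and $|a(z)(x,y)| \le M\norm{x}_+\norm{y}_+$. For $s \in [-1,2]$, the form $a(s)$ is symmetric, $a(s)(x,x) \ge M^{-1}\norm{x}_+^2$, and the associated self-adjoint operator $H(s)$ satisfies $E(s) := \inf\sigma(H(s)) \le M$. The function~\eqref{eq:gamma} has a positive infimum on $I$.
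\end{cond}

A gapped segment~\eqref{eq:segment} satisfies this condition with $X^+=X$ and $M=15$ after adding the constant $6$ to $H(s)$, which does not affect the error of any schedule.

Under Condition~\ref{cond:forms} the resolvent of $H(s)$ is norm continuous in $s$. Hence $E$, $\gamma$ and $P$ are continuous on $I$, the last one in norm. Cauchy's inequalities give
\begin{align} \label{eq:cauchy}
|a'(z)(x,y)|,\ |a''(z)(x,y)| \le M\norm{x}_+\norm{y}_+ \qquad (|z| \le 2).
\end{align}
The evolution for~\eqref{eq:schroedinger} exists by the following theorem (Theorem~8.1 of~\cite{Kis}; see also Section~4.1 of~\cite{Schmid}).

\begin{thm}[Kisy\'nski] \label{thm:kis}
Let $b(t)$, $t \in [0,T]$, be symmetric, bounded and coercive forms on $X^+$ with associated operators $B(t)$, and let $t \mapsto b(t)(x,y)$ be $C^2$ for all $x,y \in X^+$. Then there are unique unitary operators $U(t)$ such that, for $x \in D(B(0))$, the function $\psi(t)=U(t)x$ is a $C^1$ solution of $i\psi'=B(t)\psi$ with $\psi(0)=x$ and $\psi(t) \in D(B(t))$.
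\end{thm}

\subsection{Propagation of smallness}

In Section~\ref{sect:log} we use the classical two-constants theorem in the following form.

\begin{lm} \label{lm:twoconst}
Let $D$ be an open half-disc with diameter $\Sigma$ and let $K \subset D$ be compact. There are $a, C>0$, depending only on $D$ and $K$, with the following property. Let $F$ be a Hilbert space valued function, holomorphic on $D$ and continuous on $\overline{D}$. If $\norm{F} \le M_0$ on the circular arc and $\norm{F}_{L^2(\Sigma)} \le M_0\nu$ with $\nu \le 1$, then $\norm{F} \le CM_0\nu^a$ on $K$.
\end{lm}

\begin{proof}
We may take $M_0=1$. Seen from $z \in K$, the harmonic measure of $\Sigma$ has total mass $a_z \ge a>0$ and a uniformly bounded density. Since $\log\norm{F}$ is subharmonic, Jensen's inequality gives $\log\norm{F(z)} \le a_z\log\big(Ca_z^{-1}\int_\Sigma\norm{F}\big)$.
\end{proof}

\section{An adiabatic theorem with adapted schedule} \label{sect:upper}

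Throughout this section we assume Condition~\ref{cond:forms} and define $S$ by~\eqref{eq:S}. We first find the length scale on which the resolvent varies, then build a schedule that respects this scale, and finally run the iterative scheme.

\subsection{The local length scale}

The radius $\rho$ in the next proof is of the kind used by Otelbaev and by Shen~\cite{Shen} for Schr\"odinger operators. Here the curvature of $E$ takes the place of the potential.

\begin{lm} \label{lm:scale}
The right derivative $e(s)$ of $E$ exists on $I$, and there is a $1$-Lipschitz function $\rho: I \to (0,1]$ such that $r := \min\{S\gamma^2,\rho\}$ satisfies
\begin{gather}
r(s)^2 \le \gamma(s), \qquad E(s\pm r(s)) \ge E(s) \pm r(s)e(s) - \gamma(s) \qquad (s \in I), \label{eq:flat} \\
\int_0^1 r(s)^{-3/2}\,ds \le CS^{1/2}. \label{eq:rint}
\end{gather}
\end{lm}

\begin{proof}
As a first step, we bound the curvature of $E$. For $s \in [-1,2]$, $E(s)$ is the infimum of $a(s)(x,x)$ over the fixed set of all $x$ with $\norm{x}=1$ and $\norm{x}_+^2 \le M(M+1)$. Put $m := M^2(M+1)$. By~\eqref{eq:cauchy}, $E$ is $m$-Lipschitz and $E(s)-ms^2/2$ is concave. So $e$ exists, and
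\begin{align*}
\mu := 2m\,ds - E''
\end{align*}
is a measure on $(-1,2)$ that dominates Lebesgue measure and has mass at most $8m$. Since $-E'' \le \mu$,
\begin{align} \label{eq:taylorE}
E(s\pm h) \ge E(s) \pm he(s) - h\,\mu((s-h,s+h)) \qquad (s \in I,\ 0<h\le 1).
\end{align}

As a second step, we define $\rho(s)$ as the largest $h \in (0,1]$ with
\begin{align} \label{eq:rho}
\mu((s-h,s+h)) \le (Sh)^{-1/2}.
\end{align}
The function $\rho$ is bounded away from zero, and~\eqref{eq:rho} holds for all $h \le \rho(s)$. If $h$ is admissible at $s$ and $|y-s|<h$, then $h-|y-s|$ is admissible at $y$. Hence $\rho$ is $1$-Lipschitz. For $r=r(s)$ we have
\begin{align*}
2r^2 \le r\,\mu((s-r,s+r)) \le (r/S)^{1/2} \le \gamma(s),
\end{align*}
which together with~\eqref{eq:taylorE} gives~\eqref{eq:flat}.

As a third step, we prove~\eqref{eq:rint} by a covering argument. If $\rho(s)<1$, then by maximality the closed interval $J_s := [s-\rho(s),s+\rho(s)]$ has $\mu(J_s) \ge (S\rho(s))^{-1/2}$. Among these intervals we select $J_{s_1}, J_{s_2}, \dots$ successively. Each is chosen disjoint from its predecessors, with radius $\rho_i$ at most twice the infimum of the radii still available. The process stops because $\rho$ is bounded below. Every $J_s$ then meets a selected interval, and the first one that it meets has $\rho_i \le 2\rho(s)$. For this index, $\rho(s) \ge \frac13\max\{\rho_i,|s-s_i|\}$. Therefore
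\begin{align*}
\int_0^1\rho^{-3/2} \le 1 + C\sum_i\rho_i^{-1/2} \le 1 + CS^{1/2}\sum_i\mu(J_{s_i}) \le CS^{1/2}.
\end{align*}
Since $\int_0^1(S\gamma^2)^{-3/2} = S^{1/2}$, the estimate~\eqref{eq:rint} follows.
\end{proof}

\subsection{Resolvent estimates}

The next lemma is the place where forms are needed. Its first step is a version for forms of Glaeser's inequality~\cite{Gla}, which bounds the derivative of a nonnegative function.

\begin{lm} \label{lm:resolvent}
There is $\kappa \in (0,1/4]$, depending only on $M$, such that the following holds for every $s \in I$, where $\gamma := \gamma(s)$, $r := r(s)$ and $\ell(z) := E(s)+(z-s)e(s)$.
\begin{itemize}
\item[(i)] For $|\zeta|=\gamma/2$, the resolvent $(H(z)-\ell(z)-\zeta)^{-1}$ exists for real $z$ with $|z-s| \le \kappa r$. It extends holomorphically in $z$ to a function $G_0(z,\zeta)$ on the disc $|z-s| \le \kappa r$, with $\norm{G_0} \le 5/\gamma$.
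\item[(ii)] If $y \in I$ and $|y-s| \le \kappa r$, then $|E(y)-\ell(y)| \le \gamma/18$, the rest of the spectrum of $H(y)-\ell(y)$ lies above $4\gamma/5$, and $\gamma/2 \le \gamma(y) \le 2\gamma$.
\end{itemize}
\end{lm}

\begin{proof}
We begin with a form bound from which both parts follow. Put $A := H(s)-E(s)$ and $Q := (A+\gamma)^{1/2}$, so that $D(Q)=X^+$. From $\norm{x}_+^2 \le Ma(s)(x,x)$, $E(s) \le M$ and $r^2 \le \gamma \le 1$ we get $r\norm{x}_+ \le M\norm{Qx}$. So by~\eqref{eq:cauchy}, for $|z-s| \le r$,
\begin{align} \label{eq:remainder}
\big|\big(a(z)-a(s)-(z-s)a'(s)\big)(x,y)\big| \le M^3\,\frac{|z-s|^2}{r^2}\norm{Qx}\norm{Qy}.
\end{align}
Inserting~\eqref{eq:remainder} and~\eqref{eq:flat} into the two inequalities $a(s\pm r)(x,x) \ge E(s\pm r)\norm{x}^2$, we obtain
\begin{align*}
r\,\big|a'(s)(x,x)-e(s)\norm{x}^2\big| \le (1+M^3)\norm{Qx}^2.
\end{align*}
As $a'(s)$ is symmetric, it follows that
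\begin{align} \label{eq:W}
a(z)(x,y)-\ell(z)\scprd{x,y} = \scprd{Qx,\big(A(A+\gamma)^{-1}+W(z)\big)Qy},
\end{align}
where $W(z)$ is a bounded operator, holomorphic in $z$, with $\norm{W(z)} \le (1+2M^3)|z-s|/r$. We choose $\kappa$ so that $\norm{W(z)} \le 1/20$ for $|z-s| \le \kappa r$.
\smallskip

(i) Since $\sigma(A) \subset \{0\}\cup[\gamma,\infty)$, the inverse of $(A-\zeta)(A+\gamma)^{-1}$ has norm at most $4$. Hence
\begin{align*}
G_0(z,\zeta) := Q^{-1}\big((A-\zeta)(A+\gamma)^{-1}+W(z)\big)^{-1}Q^{-1}
\end{align*}
is holomorphic in $z$ and has norm at most $5/\gamma$. By~\eqref{eq:W} it is the required resolvent for real $z$.
\smallskip

(ii) The self-adjoint operators $B(y) := \gamma(H(y)-\ell(y)+\gamma)^{-1} = \gamma Q^{-1}(1+W(y))^{-1}Q^{-1}$ satisfy $\norm{B(y)-B(s)} \le 1/19$. So their spectra have Hausdorff distance at most $1/19$. Now $1 \in \sigma(B(s)) \subset [0,1/2]\cup\{1\}$. Thus the spectrum of $H(y)-\ell(y)$ consists of a nonempty part in $[-\gamma/20,\gamma/18]$ and a part in $[17\gamma/21,\infty)$.

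The spectral projection of the first part dominates $P(y)$. The difference of the two is a projection that is norm continuous in $y$ and vanishes at $y=s$, so it vanishes identically. Hence the first part is the single point $E(y)-\ell(y)$, and $\gamma(y) \ge \gamma/2$. The bound $\gamma(y) \le 2\gamma$ is trivial if $\gamma=1$. Otherwise $1/2 \in \sigma(B(s))$, so the second part contains a point not exceeding $21\gamma/17$, and the bound follows again.
\end{proof}

\subsection{Construction of the schedule}

Fix $\delta \in (0,1/2]$ and put $\gamma_0 := \min\{\gamma(0),\gamma(1)\}$. We want to spend a time proportional to $1/\gamma(s)$ on an interval of length $r(s)$, and to slow down further near the endpoints. The speed must also be analytic on the local scale. We therefore define
\begin{gather*}
d(s) := \min\{r(s),\ s+\delta r(0),\ 1-s+\delta r(1)\}, \qquad R(s) := \kappa d(s)/5, \\
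w(z) := \int_0^1\frac{dy}{\gamma(y)\big(d(y)^2+(z-y)^2\big)}.
\end{gather*}

\begin{lm} \label{lm:weight}
For $s \in I$, the function $w$ is holomorphic on the disc $|z-s| \le R(s)$ and satisfies $|w(z)|^{-1} \le C\gamma(s)R(s)$ there. Moreover,
\begin{align*}
\int_0^1 w(s)\,ds \le C\big(S+\gamma_0^{-1}\log(1/\delta)\big).
\end{align*}
\end{lm}

\begin{proof}
Both $r$ and $d$ are minima of $S\gamma^2$ and of $1$-Lipschitz functions. So Lemma~\ref{lm:resolvent}~(ii) yields, for $f \in \{r,d\}$ and $s,y \in I$,
\begin{align} \label{eq:slow}
|y-s| \le \kappa f(s) \quad \Longrightarrow \quad f(s)/4 \le f(y) \le 4f(s).
\end{align}
In particular, $b := (d(y)^2+(s-y)^2)^{1/2} \ge \kappa d(s) = 5R(s)$ for all $y \in I$. For $|z-s| \le R(s)$, the number $d(y)^2+(z-y)^2$ therefore differs from $b^2$ by less than $b^2/2$. Hence $w$ is holomorphic on this disc, with $\Re w(z) \ge \frac23w(s)$. Restricting the integral to $|y-s| \le \kappa d(s)$ and using~\eqref{eq:slow} and Lemma~\ref{lm:resolvent}~(ii) gives $w(s) \ge c/(\gamma(s)d(s))$. This proves the first assertion.

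By Fubini's theorem, $\int_0^1w \le \pi\int_0^1(\gamma d)^{-1}$. Since $\gamma \ge (r/S)^{1/2}$, the set where $d=r$ contributes at most $S^{1/2}\int r^{-3/2} \le CS$ to the last integral. Consider next the set where $d(s)=s+\delta r(0)$. Its part in $[0,\kappa r(0)]$ contributes at most $2\gamma(0)^{-1}\log(1+1/\delta)$. On the remaining part, $r(s) \ge d(s) \ge s$, so the contribution is at most
\begin{align*}
S^{1/2}\int_{\kappa r(0)}^\infty s^{-3/2}\,ds \le CS^{1/2}r(0)^{-1/2} \le CS^{1/2}\int_0^{\kappa r(0)}r^{-3/2} \le CS
\end{align*}
by~\eqref{eq:slow} and~\eqref{eq:rint}. The other endpoint is treated in the same way.
\end{proof}

\subsection{The adiabatic theorem}

We now combine these lemmas with the scheme of~\cite{JP}, in the resolvent form of Section~3.3 of~\cite{Schmid}. To obtain uniform constants we estimate the iterates on shrinking discs, as in Neishtadt's averaging theorem~\cite{Nei}.

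\begin{thm} \label{thm:upper}
Suppose Condition~\ref{cond:forms} holds and $0<\delta\le1/2$. Then there is a strictly increasing real-analytic schedule $u$, determined by $E$, $\gamma$, $M$ and $\delta$, with $\err(u) \le \delta$ and run time
\begin{align*}
T \le C\Big(S+\frac{\log(1/\delta)}{\min\{\gamma(0),\gamma(1)\}}\Big)\log\frac{S}{\delta}.
\end{align*}
The constant $C$ depends only on $M$.
\end{thm}

\begin{proof}
Let $n \in \N$ and $\eps := c_0/n$, where $c_0>0$ will be chosen small depending only on $M$. Let $u$ be the inverse of $s \mapsto \eps^{-1}\int_0^sw$. Then $T=\eps^{-1}\int_0^1w$, and in the variable $s$ equation~\eqref{eq:schroedinger} reads
\begin{align} \label{eq:rescaled}
i\eps\psi'(s) = w(s)H(s)\psi(s) \qquad (s \in I).
\end{align}
Starting from $K_{-1} := 0$, we define on $I$, for $0 \le k \le n$,
\begin{align} \label{eq:scheme}
H_k := H-\frac{i\eps}{w}K_{k-1}, \qquad P_k := 1_{(-\infty,E+\gamma/2)}(H_k), \qquad K_k := [P_k',P_k].
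\end{align}
As long as $P_k$ is differentiable, $K_k$ is bounded and skew-adjoint, so $H_{k+1}(s)$ is self-adjoint on $D(H(s))$.
\smallskip

As a first step, we show that the scheme is well-defined and estimate the iterates. For $s \in I$ write $\gamma$, $r$, $R$ for the values at $s$, and let $D_k$ be the open disc around $s$ of radius $R(1-k/(2n))$. By Lemma~\ref{lm:resolvent}, the formula
\begin{align} \label{eq:riesz}
P_k(z) = -\frac{1}{2\pi i}\oint_{|\zeta|=\gamma/2}G_k(z,\zeta)\,d\zeta
\end{align}
with $k=0$ extends $P_0=P$ holomorphically to $|z-s| \le \kappa r$, with norm at most $5/2$. Cauchy's inequality gives $\norm{K_0} \le \beta := C/r$ on $D_0$. Note that $R\beta \le Cd(s)/r(s) \le C$. We claim that $P_k$ and $K_k$ extend holomorphically to $D_k$, with
\begin{align} \label{eq:induction}
\norm{P_k} \le 5, \qquad \norm{K_k-K_{k-1}} \le 2^{-k}\beta \qquad \text{on } D_k.
\end{align}

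Suppose this holds, for all $s$, up to an index $k<n$. For $j \le k$ we then have $\norm{K_j} \le 2\beta$ on $D_k$. By Lemma~\ref{lm:weight},
\begin{align*}
\norm{\eps K_j/w} \le C\eps\gamma R\beta \le \gamma/10 \qquad \text{on } D_k
\end{align*}
if $c_0$ is small. So $G_{j+1} := G_0\big(1-i\eps w^{-1}K_jG_0\big)^{-1}$ is holomorphic on $D_k$ and has norm at most $10/\gamma$.

For $y \in I\cap D_k$, $G_{k+1}(y,\zeta)$ is the resolvent of $H_{k+1}(y)-\ell(y)$. This operator differs from $H(y)-\ell(y)$ by at most $\gamma/10 \le \gamma(y)/5$ in norm. By Lemma~\ref{lm:resolvent}~(ii), the part of its spectrum inside the circle $|\zeta|=\gamma/2$ is therefore exactly the part selected in~\eqref{eq:scheme}. Thus~\eqref{eq:riesz} extends $P_{k+1}$ holomorphically to $D_k$, with norm at most $5$. The identity $G_{k+1}-G_k = i\eps w^{-1}G_{k+1}(K_k-K_{k-1})G_k$ yields
\begin{align} \label{eq:Pdiff}
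\norm{P_{k+1}-P_k} \le C\eps R\,2^{-k}\beta \qquad \text{on } D_k.
\end{align}
On $D_{k+1}$ a derivative costs a factor $2n/R$. From
\begin{align*}
K_{k+1}-K_k = [(P_{k+1}-P_k)',P_{k+1}]+[P_k',P_{k+1}-P_k]
\end{align*}
we thus get $\norm{K_{k+1}-K_k} \le Cn\eps\,2^{-k}\beta = Cc_02^{-k}\beta$ on $D_{k+1}$. The constant $C$ does not depend on $k$, $n$ or $s$. For small $c_0$ this completes the induction.

Summing~\eqref{eq:Pdiff} gives $\norm{P_n(s)-P(s)} \le Cc_0\,d(s)/r(s)$. At the endpoints $d \le \delta r$. Decreasing $c_0$ once more, we obtain
\begin{align} \label{eq:ends}
\norm{P_n(0)-P(0)},\ \norm{P_n(1)-P(1)} \le \delta/4.
\end{align}

As a second step, we show that the evolution $U$ for~\eqref{eq:rescaled} follows $P_n$. The projection $P_n$ commutes with $H_n$, and $P_n'=[K_n,P_n]$. For the classical solutions $\psi$ provided by Theorem~\ref{thm:kis}, this gives
\begin{align*}
\frac{d}{ds}\scprd{\psi,P_n\psi} = \scprd{\psi,\Big(P_n'+\frac{iw}{\eps}[H,P_n]\Big)\psi} = \scprd{\psi,[K_n-K_{n-1},P_n]\psi}.
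\end{align*}
Since $D(H(0))$ is dense and $r \le 1$, it follows from~\eqref{eq:induction} and~\eqref{eq:rint} that
\begin{align*}
\norm{U(1)^*P_n(1)U(1)-P_n(0)} \le C2^{-n}\int_0^1\frac{ds}{r(s)} \le C2^{-n}S^{1/2}.
\end{align*}
Together with~\eqref{eq:ends} this shows $\err(u) \le \delta/2+C2^{-n}S^{1/2}$. So we can achieve $\err(u) \le \delta$ with $n \le C\log(S/\delta)$. The bound on $T$ now follows from Lemma~\ref{lm:weight}.
\end{proof}

\section{Lower bounds on the run time} \label{sect:lower}

We now return to segments~\eqref{eq:segment} and show that each of the two factors $S$ and $\log(S/\delta)$ in Theorem~\ref{thm:upper} is needed.

\subsection{A lower bound for arbitrary protocols}

We use the continuous-time query model of~\cite{FG}. A \emph{protocol} of duration $T$ consists of an auxiliary Hilbert space $Y$, a unit vector $y_0 \in Y$, and piecewise continuous bounded self-adjoint operators $C_0(t)$, $C_1(t)$ on $Y$ and $D(t)$ on $X\otimes Y$. We require $\norm{C_j(t)} \le 1$ but do not restrict the size of $D(t)$. Applied to a pair $(H_0,H_1)$, the protocol starts from $\Psi(0)=\phi_0\otimes y_0$, where $\phi_0$ is the ground state of $H_0$, and evolves with the Hamiltonian
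\begin{align} \label{eq:protocol}
H_0\otimes C_0(t)+H_1\otimes C_1(t)+D(t).
\end{align}
Its error is $\norm{((1-P(1))\otimes1)\Psi(T)}$. This model contains schedules, their non-monotone analogues, and quantum circuits that call controlled evolutions under $H(s)$ for a total time less than $T$.

As in~\cite{BS}, our examples consist of many tasks that must be performed one after the other. The proof is an adversary argument in the sense of~\cite{Amb}.

\begin{thm} \label{thm:blackbox}
Let $J \subset I$ be an interval of positive length, let $N \ge 100$, and put $G := |J|/N^2$. There is a finite family of unitarily equivalent segments~\eqref{eq:segment} of matrices, with simple ground states and
\begin{align*}
\gamma(s) \ge \big(G+\dist(s,J)\big)/40 \qquad (s \in I),
\end{align*}
such that every protocol with error at most $1/2$ on each member has duration
\begin{align*}
T \ge \tfrac13|J|^{1/2}G^{-3/2} \ge cS.
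\end{align*}
\end{thm}

\begin{proof}
Choose $s_1<\dots<s_N$ in $J$ with spacing $|J|/N$. Put $m_1=m_N=1$ and $m_l=1/N$ for $1<l<N$, and let
\begin{align*}
\lambda_k(s) := \sum_{l=1}^km_l(s_l-s) \qquad (0 \le k \le N).
\end{align*}
Let $X := \C^{N+1}\otimes\C^L$ with an integer $L \ge (8N/G)^2$, and let $\Pi_k := |k\rangle\langle k|\otimes1$. For $v \in \{1,\dots,L\}^{N+1}$ put $e_k := |k\rangle\otimes|v_k\rangle$ and
\begin{gather*}
O^v := -\sum_{k=0}^N|e_k\rangle\langle e_k|-\frac G4\sum_{k=1}^N\big(|e_k\rangle\langle e_{k-1}|+|e_{k-1}\rangle\langle e_k|\big), \\
H^v(s) := \sum_{k=0}^N\lambda_k(s)\Pi_k+1+O^v.
\end{gather*}
Our family consists of the segments $H^v(s)/5$. They are unitarily equivalent and have norm at most $1$.
\smallskip

As a first step, we estimate the gap of $H^v(s)$. Let $k$ be the number of indices $l$ with $s_l \le s$. Then $\lambda_k$ is the smallest of the $\lambda_l$. Moving away from $k$ in either direction, every increment of $\lambda_l$ after the first is at least $G$. Let $\lambda_k+b$ be the smaller of the existing neighbours $\lambda_{k\pm1}$. Since $m_1=m_N=1$, we have $b \ge \dist(s,J)$.

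On the span of the $e_l$, $H^v(s)$ is tridiagonal with diagonal entries $\lambda_l$ and off-diagonal entries $-G/4$. Trial vectors on one and on two sites give
\begin{align*}
E(s) \le \min\{\lambda_k,\ \lambda_k+b/2-G/4\}.
\end{align*}
Deleting site $k$ leaves at most two chains. In each chain, the first link is estimated by $\frac G2|x_1x_2| \le \frac G8|x_1|^2+\frac G2|x_2|^2$, and the other links together have norm at most $G/2$. So both chains are bounded below by $\lambda_k+b-G/8$. By interlacing, so is the second eigenvalue. On the orthogonal complement of the $e_l$ we have $H^v(s) \ge \lambda_k+1$. Hence the ground state is simple, and the gap is at least $\min\{1,b/2+G/8\} \ge (G+\dist(s,J))/8$. This gives the bound on $\gamma$, and by integration $S^2 \le C|J|G^{-3}$.

The ground states at $s=0$ and $s=1$ have the form $\sum_l\alpha_le_l$ and $\sum_l\beta_le_l$, with coefficients independent of $v$. We have $\lambda_l(0) \ge (l-1)G$ and $\sum_l|\alpha_l|^2\lambda_l(0) \le E(0)+G/2 \le G/2$. Arguing symmetrically at $s=1$, we get
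\begin{align} \label{eq:moments}
\sum_ll\,|\alpha_l|^2 \le 3/2, \qquad \sum_l(N-l)|\beta_l|^2 \le 3/2.
\end{align}

As a second step, we bound the rate at which a protocol learns $v$. Regard $\Psi(t)=(\Psi^v(t))_v$ as a unit vector in the $L^2$-space of the uniform distribution of $v$. For $0 \le k<N$, let $\mathbb{E}_k$ be the orthogonal projection that averages over $v_{k+1},\dots,v_N$, and put
\begin{align*}
\Theta(t) := \sum_{k=0}^{N-1}\norm{\mathbb{E}_k\Psi(t)}^2.
\end{align*}
Let $\pi_{\le k}$ and $\pi_{>k}$ project onto the span of the $e_l$ with $l \le k$ and $l>k$, respectively. The average of $|e_l\rangle\langle e_l|$ over $v_l$ is $\Pi_l/L$. Hence
\begin{align} \label{eq:unknown}
\norm{\pi_{>k}\mathbb{E}_k} = \norm{\mathbb{E}_k\pi_{>k}} \le L^{-1/2}.
\end{align}
The Hamiltonian~\eqref{eq:protocol} is the sum of a term independent of $v$, which commutes with $\mathbb{E}_k$, and of $O^v\otimes C(t)$ with $\norm{C(t)} \le 1$. In the decomposition
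\begin{align*}
O^v = \pi_{\le k}O^v\pi_{\le k}-\frac G4|e_{k+1}\rangle\langle e_k|+O^v\pi_{>k},
\end{align*}
the first term is self-adjoint and commutes with $\mathbb{E}_k$ as well. Since $\norm{O^v} \le 2$, it follows that
\begin{align*}
\Big|\frac{d}{dt}\norm{\mathbb{E}_k\Psi}^2\Big| = 2\big|\Im\scprd{\Psi,(O^v\otimes C)\mathbb{E}_k\Psi}\big| \le \frac G2\norm{\Pi_{k+1}\Psi}\norm{\Pi_k\Psi}+4L^{-1/2}.
\end{align*}
Summing over $k$ gives $|\Theta'| \le G/2+4NL^{-1/2} \le G$.
\smallskip

It remains to compare the initial and final values of $\Theta$. We have $\norm{(1-\mathbb{E}_k)\Psi(0)}^2 \le \sum_{l>k}|\alpha_l|^2$, so $\Theta(0) \ge N-3/2$ by~\eqref{eq:moments}. At time $T$, the error bound and~\eqref{eq:unknown} give
\begin{align*}
\norm{\mathbb{E}_k\Psi(T)} \le \frac12+L^{-1/2}+\Big(\sum_{l\le k}|\beta_l|^2\Big)^{1/2}.
\end{align*}
By Minkowski's inequality and~\eqref{eq:moments}, $\Theta(T)^{1/2} \le (1/2+L^{-1/2})N^{1/2}+(3/2)^{1/2} \le (N/2)^{1/2}$. Thus $GT \ge N/2-3/2 \ge N/3$. This is the assertion, because $N=(|J|/G)^{1/2}$.
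\end{proof}

\subsection{Necessity of the logarithm} \label{sect:log}

To obtain the logarithm we need an avoided crossing whose excitations no schedule can cancel. We construct one by coupling two levels weakly to a continuum of levels with varying heights $\omega$ and slopes $\theta$. Let $\Omega := [0,1]\times[-1/2,1/2]$, with points $(\omega,\theta)$. For $x \in \R$ and a coupling constant $\eta \ge 0$, define on $\C^2\oplus L^2(\Omega,\C^2)$
\begin{align} \label{eq:gadget}
h(x)(q,p) := \Big((x\sigma_3+\sigma_1)q+\eta\int_\Omega p,\ \ (\omega+\theta x)p+\eta q\Big),
\end{align}
where $\sigma_1$, $\sigma_3$ are Pauli matrices. Thus $h(x)=xV+B$ with $\norm{V}=1$ and $\norm{B} \le 1+\eta$.

For $\alpha=\arctan x$ we have $\cos\alpha\,h(x)=\sin\alpha\,V+\cos\alpha\,B$. When $\eta=0$, this operator has the simple eigenvalue $-1$ and the rest of its spectrum lies in $[-1/2,\infty)$, for all $\alpha \in [-\pi/2,\pi/2]$. Its ground-state projection is then $\mathcal{P}^0=\frac12(1-\sin\alpha\,\sigma_3-\cos\alpha\,\sigma_1)\oplus0$, and $\norm{\partial_\alpha\mathcal{P}^0}=1/2$. For small $\eta$, the ground-state projection $\mathcal{P}$ depends smoothly on $(\alpha,\eta)$. So we can fix $\eta \in (0,1/20]$ with
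\begin{align} \label{eq:eta}
\norm{\partial_\alpha\mathcal{P}} \le 0.55, \qquad \norm{\mathcal{P}-\mathcal{P}^0} \le 0.1 \qquad (|\alpha| \le \pi/2).
\end{align}
The lowest eigenvalue $\lambda(x) \le -(1+x^2)^{1/2}$ of $h(x)$ is simple and has a gap of at least $1/4$. We write $\mathcal{P}(x)$ for its projection. The limits $\mathcal{P}(\pm\infty)$ are the mutually orthogonal eigenprojections of $V$ for the eigenvalues $\mp1$.

\begin{lm} \label{lm:loss}
Let $x:[t_-,t_+]\to\R$ be nondecreasing and Lipschitz, with $x_- := x(t_-) \le -24$ and $x_+ := x(t_+) \ge 24$. Let $\tau$ be the measure of $\{t:|x(t)|<1\}$. If $i\psi'=h(x(t))\psi$ and $\psi(t_-)$ is a normalized ground state of $h(x_-)$, then
\begin{align*}
\nu := \norm{(1-\mathcal{P}(x_+))\psi(t_+)} \ge e^{-C(1+\tau)}.
\end{align*}
\end{lm}

\begin{proof}
Shift time so that $x(0)=0$. Extend $x$ by constants to $\R$, and extend $\psi=(q,p)$ as a solution. The occupation $o(t) := \scprd{\psi(t),\mathcal{P}(x(t))\psi(t)}$ has derivative $x'\scprd{\psi,\mathcal{P}'(x)\psi}$. So by~\eqref{eq:eta} and monotonicity,
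\begin{align} \label{eq:occupation}
|o(t)-o(t')| \le 0.55\,|\arctan x(t)-\arctan x(t')|.
\end{align}

As a first step, we dispose of very fast passages. Suppose $x(-1/24) \le -24$ and $x(1/24) \ge 24$. When $x=-24$, we have $\scprd{\psi,\mathcal{P}(-\infty)\psi} \ge 1-2/24$ by~\eqref{eq:eta} and~\eqref{eq:occupation}. Since $\mathcal{P}(-\infty)$ commutes with $V$, this expectation changes at a rate at most $2\norm{B} \le 4$. So it is at least $1-10/24$ when $x$ reaches $24$. At that time $o \le 11/24$, and then $o(t_+) \le 1/2$ by~\eqref{eq:occupation}. Thus $\nu^2 \ge 1/2$ in this case.

We may therefore assume that $|x|<24$ on one of the intervals $[-1/24,0]$ and $[0,1/24]$. We call it $J_0$; it is contained in $[t_-,t_+]$. Put $\xi(t) := \int_0^tx$. Then
\begin{align} \label{eq:xi}
\xi(t) \ge \max\{0,|t|-\tau\} \text{ on } \R, \qquad \xi \le 1 \text{ on } J_0.
\end{align}
By~\eqref{eq:occupation}, $o(0) \ge 1-0.55\,\pi/2>1/9$, so $|q(0)| \ge 1/3-1/10$ by~\eqref{eq:eta}. Since $|q|$ changes at a rate at most $\eta$, we have $|q| \ge 1/5$ on $J_0$.
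\smallskip

As a second step, we express the excitation of the continuum as an oscillatory integral. Let $(q_+,p_+) := \mathcal{P}(x_+)\psi(t_+)$. Put $\tilde q(t) := q(t)$ for $t \le t_+$ and $\tilde q(t) := e^{-i\lambda(x_+)(t-t_+)}q_+$ for $t>t_+$. For $\omega \in [0,1]$ and $\Im\theta>0$ let
\begin{align*}
F(\omega,\theta) := \int_\R\tilde q(t)e^{i\Phi(t)}\,dt, \qquad \Phi(t) := \omega t+\theta\xi(t).
\end{align*}
By~\eqref{eq:xi}, $F$ is holomorphic in $\theta$ and $|F| \le 2\tau+2/\Im\theta$. The integrals over the two half-lines can be computed explicitly, which gives
\begin{align*}
F = \int_{t_-}^{t_+}qe^{i\Phi}\,dt+\frac{q(t_-)e^{i\Phi(t_-)}}{i(\omega+\theta x_--\lambda(x_-))}-\frac{q_+e^{i\Phi(t_+)}}{i(\omega+\theta x_+-\lambda(x_+))}.
\end{align*}
The denominators have modulus at least $1/2$ for $|\theta| \le 1/2$. So $F$ extends continuously to the closed half-disc $|\theta| \le 1/2$, $\Im\theta \ge 0$.

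Now let $(\omega,\theta) \in \Omega$. By~\eqref{eq:gadget}, $(e^{i\Phi}p)'=-i\eta\,qe^{i\Phi}$, and every ground state $(q,p)$ of $h(x)$ satisfies $p=-\eta q/(\omega+\theta x-\lambda(x))$. Inserting both facts, we find
\begin{align*}
F = i\eta^{-1}e^{i\Phi(t_+)}\big(p(t_+)-p_+\big) \text{ on } \Omega, \qquad \text{hence} \qquad \norm{F}_{L^2(\Omega)} \le \nu/\eta.
\end{align*}

As a third step, we propagate this smallness, first in $\theta$ and then in $\omega$. On the arc $|\theta|=1/2$ we have $|\theta^2-1/4|=\Im\theta$. So the $L^2([0,1],\C^2)$-valued function $(\theta^2-1/4)F(\,.\,,\theta)$ is bounded by $\tau+2$ there. Lemma~\ref{lm:twoconst} gives
\begin{align*}
\norm{F(\,.\,,i/4)}_{L^2([0,1])} \le C(\tau+2)\nu^{a_1}
\end{align*}
with an absolute constant $a_1>0$. The function $F(\,.\,,i/4)$ is the Fourier transform $\hat f(\omega)=\int fe^{i\omega t}\,dt$ of $f := \tilde qe^{-\xi/4}$. By~\eqref{eq:xi}, $\hat f$ is holomorphic and bounded by $16e^{\tau/4}$ on the strip $|\Im\omega| \le 1/8$. We apply Lemma~\ref{lm:twoconst} on the half-disc over $[0,1/4]$, and then Hadamard's three-circles theorem along a finite chain of discs in the strip. For every $\Lambda>0$, this yields constants $C_\Lambda, a_\Lambda>0$, depending only on $\Lambda$, with
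\begin{align} \label{eq:small}
\sup_{-\Lambda\le\omega\le\Lambda}|\hat f(\omega)| \le C_\Lambda e^{\tau/4}\nu^{a_\Lambda}.
\end{align}

As a last step, we bound the left-hand side of~\eqref{eq:small} from below. Fix a real Schwartz function $\phi$ with $\phi \ge 1$ on $[-1,1]$ and with $\hat\phi$ supported in $[-1,1]$. By the bounds on $J_0$, $\norm{f\phi}_{L^2} \ge c$. The function $\tilde q$ has a jump of size at most $1$ at $t_+$ and satisfies $|\tilde q'| \le |x|+2$ elsewhere. Also, $\int_\R|x|e^{-\xi/4}\,dt=8$. Hence $f\phi$ has total variation at most $C$, so that $|\widehat{f\phi}(\omega)| \le C/|\omega|$.

By Plancherel's theorem there is therefore an absolute constant $\Lambda$ such that $|\widehat{f\phi}| \ge c$ somewhere in $[-\Lambda+1,\Lambda-1]$. Since $2\pi\widehat{f\phi}=\hat f*\hat\phi$, the left-hand side of~\eqref{eq:small} is at least $c$ for this $\Lambda$. The lemma follows.
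\end{proof}

We now place $N$ independent copies of this crossing along the segment.

\begin{thm} \label{thm:log}
There are $c,g_0>0$ such that, for all $0<g\le g_0$ and $0<\delta\le1/2$, there is a segment~\eqref{eq:segment} of matrices with simple ground states and $\min\gamma \ge g$ for which every schedule with error at most $\delta$ has run time
\begin{align*}
T \ge c\,g^{-3/2}\log\frac{1}{g\delta}.
\end{align*}
\end{thm}

\begin{proof}
Let $N := \lfloor(16g)^{-1/2}\rfloor$, which is large if $g_0$ is small. On the $N$-fold tensor product, define
\begin{align*}
H(s) := \frac{1}{4N^2}\sum_{j=1}^Nh_j(Ns-j),
\end{align*}
where $h_j$ acts as $h$ on the $j$th factor. This is a segment with $\norm{H(s)} \le 1$, simple ground states, and gap at least $1/(16N^2) \ge g$.

Let $u$ be a schedule for it with error at most $3\delta/2$. In the time variable $t/(4N^2)$, the factors evolve independently with $x_j=Nu-j$. Denote their errors by $\nu_j$. The final state and the final ground state are both product states. Hence $\prod_j(1-\nu_j^2) \ge 1-9\delta^2/4$, and so $\sum_j\nu_j^2 \le 4\delta^2$.

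Lemma~\ref{lm:loss} applies to the indices $24 \le j \le N-24$, of which there are at least $N/2$. At any time, at most two indices satisfy $|x_j|<1$. So the corresponding times $\tau_j$ have sum at most $T/(2N^2)$ and mean at most $T/N^3$. By convexity of the exponential function,
\begin{align*}
4\delta^2 \ge \sum_j\nu_j^2 \ge \frac N2\exp\big(-2C(1+T/N^3)\big).
\end{align*}
For large $N$ this gives $T \ge T_1 := cN^3\log(N/\delta)$, which has the asserted order.

It remains to pass to matrices. Replace the multipliers $\omega$ and $\theta$ in~\eqref{eq:gadget} by step functions on a fine finite partition of $\Omega$, with values in the same intervals. The bounds on the norm and on the gap are unchanged. The step functions, together with $\C^2$, form a finite-dimensional invariant subspace that contains the ground states, and we restrict each factor to it. As the mesh tends to zero, the modified $H(s)$ and $P(s)$ converge in norm to the original ones, uniformly in $s$. By Duhamel's formula so do the evolutions, uniformly over all schedules with $T \le T_1$. For a fine enough mesh, a schedule with $T<T_1$ and error at most $\delta$ for the matrices would thus have error at most $3\delta/2$ for the original segment. We have just excluded this.
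\end{proof}

\begin{cor}
The estimates~\eqref{eq:main} hold for $0<g\le g_0$ and $\exp(-g^{-1/2}) \le \delta \le 1/2$.
\end{cor}

\begin{proof}
The lower bound is Theorem~\ref{thm:log}. The upper bound follows from Theorem~\ref{thm:upper} with $M=15$, because $S \le g^{-3/2}$ and $g^{-1}\log(1/\delta) \le g^{-3/2}$.
\end{proof}

We close by comparing these results with earlier ones. For a segment, $\gamma$ is Lipschitz, so $(\min\gamma)^{-1} \le C\int\gamma^{-2}$ and hence $S \le C\int\gamma^{-2}$. Thus the run time proposed in~\cite{RC}, \cite{DMV} can always be attained up to a logarithm, but in general it is not optimal. If $\gamma(s)$ is comparable to $g+|s-s_*|^p$ with $p>1$, for instance, then $\int\gamma^{-2}$ has order $g^{-2+1/p}$, whereas $S$ has order $g^{-3/2+1/(2p)}$. Theorem~\ref{thm:blackbox}, with $|J|=g^{1/p}$ and $G$ comparable to $g$, shows that the latter exponent is the best possible under such a lower bound on the gap. With $J=I$ it shows that the exponent $3/2$ of the circuit method in~\cite{CXS} is optimal as well. Under the hypothesis $|\{\gamma\le x\}|=O(x)$ of~\cite{GA} one has $S=O(g^{-1})$. For that class, the bound $O(g^{-1}\delta^{-1})$ proved there is better than ours by a logarithm when $\delta$ is fixed, while ours has the better dependence on $\delta$.

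Like the schedules of~\cite{RC} and~\cite{GA}, ours is built from spectral information. It uses the ground-state energy on $[-1,2]$ in addition to the gap, and we make no claim about the cost of computing these two functions.

\end{document}
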